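\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\res}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{Bounded Wronskian and finite-gap solutions\\ of the complex KdV hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Wronskian technique gives solutions of the Korteweg-de Vries (KdV) equation for every complex coefficient matrix $A$, but it does not tell which of them are free of poles. We determine exactly which are bounded for all real times of the KdV hierarchy, for any spectrum and any Jordan structure. After trivial factors are removed, bounded solutions exist if and only if the characteristic polynomial of $A$ is real. For positons, complexitons, rational solutions and their mixtures, boundedness means that one of finitely many explicit Hankel matrices is positive definite. For the rational solution of order $N$ it is decided by the signs of $N$ Adler-Moser polynomials at one point. We also solve the corresponding problem for theta functions of smooth real curves with real points. The translates of the real flow torus that miss the theta divisor form a single open convex set, dual to the $L^1$ norm of holomorphic differentials on the real ovals.
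\end{abstract}

\section{Introduction}\label{sec-1}

Wronskians give a large class of explicit solutions of the KdV equation
\begin{equation}\label{kdv}
u_t+6uu_x+u_{xxx}=0.
\end{equation}
One takes
\begin{equation}\label{wr}
u=2(\ln f)_{xx},\qquad f=|\widehat{N-1}|=|\phi,\partial_x\phi,\dots,\partial_x^{N-1}\phi|,
\end{equation}
where $\phi=(\phi_1,\dots,\phi_N)^T$ solves the linear differential equation system (LDES)
\begin{equation}\label{ldes}
\phi_{xx}=-A\phi,\qquad \phi_t=-4\phi_{xxx}.
\end{equation}
Freeman and Nimmo verified this for diagonal $A$ in 1983 \cite{FN}. Jordan blocks were treated in \cite{SHR} and general matrices in \cite{MY}. Zhang's review \cite{Zha} proves the statement for arbitrary $A\in\C_{N\times N}$ and classifies the solutions by the canonical form of $A$. Negative, positive, nonreal and zero eigenvalues give negatons (including solitons), positons, complexitons and rational solutions, respectively.

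This classification does not address regularity. On the basis of real scattering theory, \cite[Sec.3.4]{Zha} suggests that only solitons are nonsingular. For complex-valued solutions both behaviours occur. Some blow up \cite{Bir,BW}. Nonsingular families have been obtained from the focusing modified KdV (mKdV) equation by the Miura map \cite{SYZ}, and by complex shifts of phases \cite{CenF,CorF,CA}. We know of no necessary and sufficient condition for general $A$ in the literature.

In this paper we give one. We ask for boundedness for all real values of $x$, $t$ and the higher times of the hierarchy, which enter \eqref{wr} as phase constants. Theorem \ref{thm-1} decides this for every $A$ and every solution of the LDES. It also shows that every real characteristic polynomial occurs among the bounded solutions. Theorem \ref{thm-2} gives the answer for rational solutions of any order as explicit inequalities. Theorem \ref{thm-3} treats finite-gap solutions, of which Wronskians are degenerations. It extends the theorem of Fay, Dubrovin-Natanzon and Vinnikov on real tori \cite{Fay,DN,Vin} to all their complex translates.

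The paper is arranged as follows. Sec.\ref{sec-2} contains a residue form of the Wronskian and a lemma on Hankel matrices. Sec.\ref{sec-3} proves the criterion and applies it to the canonical forms of $A$. Sec.\ref{sec-4} deals with the finite-gap case, and Sec.\ref{sec-5} concludes.

\section{Preliminary}\label{sec-2}

\subsection{The hierarchy and reduced solutions}

We extend \eqref{ldes} by
\[
\phi_{t_{2j+1}}=A^j\phi_x,\qquad t_1=x,\quad t_3=4t,
\]
where $\bt=(t_1,t_3,\dots)$ is real with finitely many nonzero entries, and we put
\[
\xi(s)=t_1s+t_3s^3+t_5s^5+\cdots .
\]
For fixed $t_5,t_7,\dots$, formula \eqref{wr} solves \eqref{kdv} \cite[Sec.3.1]{Zha}. We call $u$ \emph{nonsingular} if $f(\bt)\neq0$ for all real $\bt$, and \emph{bounded} if in addition $\sup_\bt|u|<\infty$.

Assume $f\not\equiv0$, and let $V$ be the span of the functions $\phi_j(x)$ at $t_3=t_5=\dots=0$. If $V$ contains an exponential $e^{is_0x}$, we may take $\phi_N=e^{i\xi(s_0)}$. Then $f$ is $\pm\phi_N$ times the Wronskian of the functions $(\partial_x-is_0)\phi_j$, $j<N$. These solve an LDES of order $N-1$ and give the same $u$. It is therefore enough to study \emph{reduced} solutions, for which $N\ge1$ and $V$ contains no exponential.

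\subsection{Wronskians and residues}

Let $\chi(\lambda)=\det(\lambda I-A)$, $q(s)=\chi(s^2)$ and $\cA=\C[s]/(q)$. An element of $\cA$ is a collection of jets at the zeros of $q$. Define
\[
\res{h}=\sum_{q(s)=0}\operatorname{Res}\frac{h(s)}{q(s)}\,ds .
\]
This is the coefficient of $s^{2N-1}$ in the remainder of $h$ modulo $q$. The pairing $\res{hh'}$ is nondegenerate, and $\res{h(-s)}=-\res{h(s)}$.

Let $\cE\subset\cA$ consist of the even classes and $\cP\subset\cA$ of the polynomials of degree less than $N$. Both are isotropic of dimension $N$, so
\[
\cE^\perp=\cE,\qquad \cP^\perp=\cP .
\]

\begin{lemma}\label{lem-1}
The reduced solutions with characteristic polynomial $\chi$ are exactly those with $V=\{\res{bg\,e^{isx}}:b\in\cE\}$ for a unit $g\in\cA$. Up to a constant factor,
\begin{equation}\label{f-res}
f(\bt)=\det\bigl(\res{s^{2j+l}g\,e^{i\xi}}\bigr)_{j,l=0}^{N-1},
\end{equation}
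and $f(\bt)=0$ if and only if $pg\,e^{i\xi}\in\cE$ for some $p\in\cP\setminus\{0\}$.
\end{lemma}

\begin{proof}
The map $h\mapsto\res{he^{isx}}$ identifies $\cA$ with $\ker q(-i\partial_x)$, and multiplication by $s$ with $-i\partial_x$. So $V$ corresponds to a subspace $U\subset\cA$ that is invariant under $s^2$ and contains no eigenvector of $s$.

A two-dimensional eigenspace of $-\partial_x^2$ would contain an exponential. Hence $s^2$ has a cyclic vector $g$ in $U$, and $U=g\cE$. Suppose $g(s_0)=0$ at a zero $s_0$ of $q$, and put $b=q/(s^2-s_0^2)$. Then $gb\ne0$ because $\dim g\cE=N$, while $(s+s_0)gb=0$. This is a contradiction, so $g$ is a unit.

Conversely, let $g$ be a unit and $(s-s_0)gb=0$ with $b\in\cE$. The odd part of $(s-s_0)b=0$ is $sb=0$. A nonzero class annihilated by $s$ is a multiple of $q/s$ and so is odd. Thus $b=0$, and $V$ is reduced.

The basis $s^{2j}$ of $\cE$ gives \eqref{f-res}. A linear relation between the columns is a nonzero $p\in\cP$ with $pg\,e^{i\xi}\in\cE^\perp=\cE$.
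\end{proof}

Now let $\chi$ be real. A bar denotes conjugation of coefficients, and $h$ is \emph{real} if $\bar h=h$. Choosing branches at each zero of $q$ gives the following facts.
\begin{itemize}
\item[(F1)] A real unit that is positive at the real zeros of $q$ is the square of a real unit.
\item[(F2)] A real even unit that is positive at the real and the purely imaginary zeros of $q$ is the square of a real even unit.
\item[(F3)] Every unit has a logarithm. If $\gamma\bar\gamma=1$, then $\gamma=e^{i\vartheta}$ with $\vartheta$ real.
\end{itemize}
The even part of $\ln g$ does not affect $V$, and the imaginary part of its odd part can be absorbed in $\bt$. So for real $\chi$ we may always take
\begin{equation}\label{gY}
g=e^{Y/2},\qquad Y\in\cA\ \text{real and odd}.
\end{equation}
The $N$ coefficients of $Y$ are the parameters on which boundedness depends.

\subsection{Hankel matrices}

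For real $\chi$ and real $F\in\cA$ let
\[
H[F]=\bigl(\res{s^{j+l}F}\bigr)_{j,l=0}^{N-1}.
\]
This is the matrix of the quadratic form $\res{Fp^2}$ on the real elements of $\cP$. We write $H[F]>0$ if it is positive definite.

\begin{lemma}\label{lem-2}
Let $F$ be a real unit with $F(v)F(-v)>0$ at each real zero $v$ of $q$. If $H[F]>0$, then $H[1/F(-s)]>0$.
\end{lemma}

\begin{proof}
By (F1), $F=\varepsilon G^2$ with $G$ a real unit and $\varepsilon$ real, even and locally equal to $\pm1$. The form $\res{Fhh'}$ on the real part of $\cA$ is nondegenerate and vanishes on the real part of $G^{-1}\cE$. So it has signature $(N,N)$.

It is positive definite on $\cP$, hence negative definite on the orthogonal complement $F^{-1}\cP$. Thus $\res{F^{-1}p^2}<0$ for real $p\in\cP\setminus\{0\}$. Replacing $s$ by $-s$ reverses the sign.
\end{proof}

\section{The KdV equation}\label{sec-3}

\subsection{Bounded Wronskian solutions}

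Let $-\kappa_j^2$, with $\kappa_j>0$, be the distinct negative eigenvalues of $A$, if there are any. Put $w_j=-s\,q(s)/(s^2+\kappa_j^2)$. For even $b$ we have
\begin{equation}\label{wj}
\res{bw_j}=-b(i\kappa_j),\qquad bw_j=b(i\kappa_j)\,w_j .
\end{equation}
For real $\chi$, a \emph{multiplier} is a class
\[
\mu=a+\sum_jc_jw_j,\qquad a\ \text{real and even},\quad c_j\ge0 .
\]
It is \emph{normalised} if $\mu(s)\mu(-s)=1$.

\begin{theorem}\label{thm-1}
Consider a reduced solution \eqref{wr} with arbitrary $A\in\C_{N\times N}$.
\begin{enumerate}
\item If $\chi$ is not real, then $f(\bt)=0$ for some real $\bt$.
\item If $\chi$ is real and $g=e^{Y/2}$, the following are equivalent:
\begin{itemize}
\item[(a)] $u$ is bounded;
\item[(b)] the solutions with parameters in some neighbourhood of $Y$ are all nonsingular;
\item[(c)] $H[\mu e^Y]>0$ for some normalised multiplier $\mu$.
\end{itemize}
If $A$ has no negative eigenvalue, the normalised multipliers are the finitely many choices of a sign $\pm1$ at each distinct eigenvalue, with equal signs at conjugate eigenvalues.
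\item Every real monic $\chi$ of degree $N$ belongs to a bounded reduced solution.
\end{enumerate}
\end{theorem}

\begin{proof}
In Steps 1--5, $\chi$ is real. Let $\mathcal C$ be the closed convex cone of real even classes $\rho$ with $\rho(i\kappa_j)\ge0$ for all $j$. Call a real polynomial $R\ne0$ an \emph{obstruction} if
\[
\deg R\le2N-2,\qquad R\ge0\ \text{on }\R,\qquad R\,e^Y\in\mathcal C .
\]

For an $N$-dimensional subspace $U\subset\cA$ with basis $h_j$, let $W_U(x)$ be the Wronskian of the functions $\res{h_je^{isx}}$. It is entire and not identically zero, and $W_U(0)=0$ if and only if $U^\perp\cap\cP\neq0$. Put $U_\bt=g\,e^{i\xi}\cE$, so that
\begin{equation}\label{uW}
u(t_1+x,t_3,\dots)=2(\ln W_{U_\bt})''(x).
\end{equation}
Let $\mathcal K$ be the closure of $\{U_\bt\}$ in the Grassmannian of $\cA$. It is compact.

\medskip\noindent\emph{Step 1. An obstruction exists if and only if $W_U(0)=0$ for some $U\in\mathcal K$.}

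Let $U=\lim U_{\bt_n}$ and $0\neq p\in U^\perp\cap\cP$. Then $p=\lim p_n$ with $p_n\in U_{\bt_n}^\perp$, that is, $b_n=p_ng\,e^{i\xi_n}\in\cE$. We have $p_n\bar p_ne^Y=b_n\bar b_n$. This class lies in $\mathcal C$, since its value at $i\kappa_j$ is $|b_n(i\kappa_j)|^2$. In the limit, $R=p\bar p$ is an obstruction.

Conversely, let $R$ be an obstruction and $\rho=R\,e^Y$. Take a real polynomial $h$ that represents $1/g$, and put $R_\delta=R+\delta h^2$ for small $\delta>0$. Then $R_\delta e^Y=\rho+\delta$ is a unit, and it is positive at the real and the imaginary zeros of $q$. By (F2) it equals $b_\delta^2$ with $b_\delta$ real and even.

Since $R_\delta\ge0$ on $\R$, we can write $R_\delta=p_\delta\bar p_\delta$ with a polynomial $p_\delta$. The class $\gamma=p_\delta g/b_\delta$ satisfies $\gamma\bar\gamma=1$, so $\gamma=e^{i\vartheta}$ with $\vartheta$ real. Choose $\bt_\delta$ so that $-\xi$ is the odd part of $\vartheta$. Then $p_\delta\in U_{\bt_\delta}^\perp$.

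The $p_\delta$ have bounded degree and $|p_\delta|^2=R_\delta$ on $\R$. So along a sequence $\delta\to0$ we have $p_\delta\to p$ and $U_{\bt_\delta}\to U\in\mathcal K$. From $p\bar p=R$ we get $0\ne p\in\cP$, and $p\in U^\perp$.

\medskip\noindent\emph{Step 2. Without an obstruction (a) holds. With one, both (a) and (b) fail.}

In the first case $U\mapsto(\ln W_U)''(0)$ is continuous on $\mathcal K$, and (a) follows from \eqref{uW}.

In the second case take $U_{\bt_n}\to U$ with $W_U(0)=0$. With convergent bases, $W_n=W_{U_{\bt_n}}$ tends to $W_U$ locally uniformly on $\C$. By Hurwitz's theorem $W_n$ has a zero $x_n\to0$. The solution with parameter $Y-2(\operatorname{Im}x_n)s$ is then singular, so (b) fails.

If (a) held, $(W_n'/W_n)'$ would be bounded on $\R$ uniformly in $n$. Integrate twice from a real point where $W_U\ne0$. This bounds $\ln|W_n(0)|$, which contradicts $W_n(0)\to0$.

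\medskip\noindent\emph{Step 3. There is no obstruction if and only if $H[\mu e^Y]>0$ for some multiplier $\mu$.}

An obstruction $R$ is a sum of two squares of real elements of $\cP$. If $H[\mu e^Y]>0$, then \eqref{wj} gives the contradiction
\[
0<\res{\mu R\,e^Y}=\res{\mu\rho}=-\sum_jc_j\rho(i\kappa_j)\le0 .
\]

Suppose there is no obstruction. The classes $R\,e^Y$ with $R\ge0$, $\deg R\le2N-2$ and $\int_0^1R\,ds=1$ form a compact convex set disjoint from $\mathcal C$. So some linear functional is positive on this set and nonpositive on $\mathcal C$. Write it as $\res{\mu\,\cdot}$ with $\mu$ real. Then $H[\mu e^Y]>0$.

By Farkas' lemma there are $c_j\ge0$ with $\res{\mu\rho}=-\sum c_j\rho(i\kappa_j)$ for all real even $\rho$. Hence $\mu-\sum c_jw_j\in\cE^\perp=\cE$, and $\mu$ is a multiplier.

\medskip\noindent\emph{Step 4. The multiplier can be normalised.}

Let $\mu=a+w$ with $w=\sum c_jw_j$, and let $F=\mu e^Y$ satisfy $H[F]>0$. After adding a small real constant to $a$, we may assume $\re a\ne0$ at every zero of $q$. Put
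\[
\nu=F(s)F(-s)=a^2-w^2 .
\]
At $\pm i\kappa_j$ the value of $a$ is real and that of $w$ is imaginary. At the other zeros $w$ vanishes. So $\nu$ is real and even, takes no value in $(-\infty,0]$, and is positive at the real zeros.

Lemma \ref{lem-2} gives $H[F/\nu]>0$. Hence $H[F_\tau]>0$ for $F_\tau=F+\tau^2F/\nu$ and all $\tau>0$. Since $F_\tau(s)F_\tau(-s)=(\nu+\tau^2)^2/\nu$, Lemma \ref{lem-2} applies to $F_\tau$ and gives $H[F/(\nu+\tau^2)]>0$. With the principal square root,
\[
H[F/\sqrt\nu\,]=\frac2\pi\int_0^\infty H\Bigl[\frac{F}{\nu+\tau^2}\Bigr]d\tau>0 .
\]
By \eqref{wj}, $\mu/\sqrt\nu$ is again a multiplier, and it is normalised.

Steps 2--4 show that (a) and (c) are equivalent and that (b) implies (a). Condition (c) is open in $Y$, so it implies (b). Without negative eigenvalues, a normalised multiplier is a real even $a$ with $a^2=1$. This proves part 2.

\medskip\noindent\emph{Step 5. Existence.}

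Take $v_0$ larger than the moduli of all zeros of $q$, and let $Y=\operatorname{artanh}(s/v_0)$, the odd part of $\ln(v_0+s)$. For an obstruction $R$, the polynomial $(v_0+s)R$ would be even modulo $q$. Its degree is less than $2N$, so it would be an even polynomial. But it is nonnegative for $s>v_0$ and nonpositive for $s<-v_0$, which forces $R=0$. This proves part 3.

\medskip\noindent\emph{Step 6. Nonreal $\chi$.}

The monic polynomial $\chi_0=\gcd(\chi,\bar\chi)$ is real and has degree $N_0<N$. Put $q_0=\chi_0(s^2)$. The unit $g$ modulo $q_0$ defines a space $V_0$ as in Lemma \ref{lem-1}, with basis $\psi_1,\dots,\psi_{N_0}$. Let
\[
p(s)=e^{-isx}\,W(\psi_1,\dots,\psi_{N_0},e^{isx}),
\]
where $W$ is the Wronskian in $x$. This polynomial has degree at most $N_0$, and $p=1$ if $N_0=0$. Since $V_0$ contains no exponential, we can fix a real $x$ for which $p$ is nonzero at all zeros of $q$.

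At this point $x$ the operator $p(-i\partial_x)$ annihilates $V_0$. So the unit $pg\,e^{isx}$ is even modulo $q_0$. Choose its logarithm in $\cA$ to be even modulo $q_0$ as well. The odd part of the logarithm is then $sO(s^2)$ with $\chi_0\mid O$.

The congruences $\zeta\equiv iO \pmod\chi$ and $\zeta\equiv-i\bar O\pmod{\bar\chi}$ are compatible modulo $\chi_0$, so they have a polynomial solution. Replacing $\zeta$ by $(\zeta+\bar\zeta)/2$, we may take it real. For $\xi=sx+s\zeta(s^2)$ the class $pg\,e^{i\xi}$ is even, and $f(\bt)=0$ by Lemma \ref{lem-1}.
\end{proof}

\begin{remark}\label{rem-1}
Condition (c) always gives a bounded solution of \eqref{kdv} on the $(x,t)$-plane. By Step 2 it is also necessary for this whenever the $(x,t)$-orbit is dense in $\mathcal K$. For real $\chi$ that holds if $N\le2$. By Kronecker's theorem it also holds, even for the $x$-orbit, if $A$ has distinct positive eigenvalues with rationally independent square roots.
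\end{remark}

\subsection{Classification of bounded solutions}

We now write out the test for canonical forms of $A$ without negative eigenvalues.

\medskip\noindent\emph{Case 1.} Let $A=\mathrm{Diag}(k_1^2,\dots,k_N^2)$, where the $k_j^2$ are distinct, lie outside $(-\infty,0]$, and form a set closed under conjugation. This covers positons and complexitons. With $y_j=Y(k_j)$ we may take $\phi_j=\sin(\xi(k_j)-iy_j/2)$. The solution is bounded if and only if the Hankel matrix $(m_{j+l})_{j,l=0}^{N-1}$ with
\[
m_n=\sum_{j=1}^N\varepsilon_j\,\frac{k_j^n\,\bigl(e^{y_j}-(-1)^ne^{-y_j}\bigr)}{q'(k_j)}
\]
is positive definite for some signs $\varepsilon_j$ that agree at conjugate eigenvalues.

\medskip\noindent\emph{Case 2.} Let $A$ be one Jordan block with eigenvalue $k^2$, $k>0$. Then $\mu=\pm1$, so $u$ is bounded if and only if $H[e^Y]$ is definite. For $N=2$,
\[
\det H[e^Y]=\frac{k^2Y'(k)^2-\sinh^2Y(k)}{4k^4},
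\]
and the condition is $k|Y'(k)|>|\sinh Y(k)|$.

\medskip\noindent\emph{Case 3.} Let $A$ be a nilpotent Jordan block, so that $q=s^{2N}$ and $u$ is rational. For $z=(z_1,z_3,\dots)$ define
\[
e^{z_1s+z_3s^3+\cdots}=\sum_{m\ge0}g_m(z)s^m,\qquad \theta_n(z)=\det(g_{2j-l})_{j,l=1}^n,
\]
with $\theta_0=1$ and $g_m=0$ for $m<0$. The $\theta_n$ are the Adler-Moser polynomials \cite{AM}, written in the times of the hierarchy. Put $Y/2=z_1s+\dots+z_{2N-1}s^{2N-1}$. Then \eqref{f-res} becomes $f=\pm\theta_N(z+i\bt)$ with $z\in\R^N$.

\begin{theorem}\label{thm-2}
The rational solution $u=2\partial_x^2\ln\theta_N(z+i\bt)$ is bounded if and only if, for $\varepsilon=1$ or for $\varepsilon=-1$,
\begin{equation}\label{AMsign}
(-1)^{\binom{n+1}{3}}\,\theta_n(\varepsilon z)>0,\qquad n=1,\dots,N .
\end{equation}
\end{theorem}

\begin{proof}
Write $e^Y=g^2=\sum h_ms^m$ and $M_n=(h_{2n-1-j-l})_{j,l=0}^{n-1}$. Then $H[e^Y]=M_N$, and $M_n$ is its lower right corner. By Theorem \ref{thm-1} and Sylvester's criterion, $u$ is bounded if and only if $\varepsilon^n\det M_n>0$ for all $n\le N$ and one sign $\varepsilon$.

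Let $B=(g_{2m-2-j})$ and $C=(g_{2m-1-j})$, with rows $m=1,\dots,n$ and columns $j=0,\dots,n-1$. They hold the even and the odd coefficients of $s^jg$. Let $J$ be the matrix that reverses the order of the rows. The $(j,l)$ entry of $M_n$ is the coefficient of $s^{2n-1}$ in $(s^jg)(s^lg)$, so
\[
M_n=B^TJC+C^TJB .
\]
The same coefficient in $s^jg(s)\,(-s)^lg(-s)=\pm s^{j+l}$ is zero, so the two terms are equal.

We have $\det C=\theta_n$. The first row of $B$ is $(1,0,\dots,0)$, which gives $\det B=\theta_{n-1}$. Hence
\[
\det M_n=2^n(-1)^{\binom n2}\theta_n\theta_{n-1}.
\]
Now \eqref{AMsign} follows from $\sum_{m\le n}\binom m2=\binom{n+1}3$ and $\theta_n(-z)=(-1)^{n(n+1)/2}\theta_n(z)$.
\end{proof}

For example, up to $z\to-z$, the solution of order three is bounded exactly when
\[
z_1>0,\qquad z_3>\frac{z_1^3}{3},\qquad z_1z_5>z_3^2+\frac{z_1^3z_3}{3}-\frac{z_1^6}{45}.
\]

\begin{remark}\label{rem-2}
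Each of the two regions \eqref{AMsign} is convex. To see this, consider the vectors $(m_0,\dots,m_{2N-2})$ of moments of compactly supported functions $0\le\eta\le1$ on $\R$. By the solution of Markov's $L$-problem \cite{AK}, a vector is interior to this convex set if and only if $(h_{j+l-1})_{j,l=1}^N>0$, where $\exp\sum m_ns^{n+1}=\sum h_ns^n$. In our case the odd moments vanish, and $\eta$ can be symmetrised. So the region with $\varepsilon=1$ is the interior of the set of points
\[
z_{2j-1}=\int_0^\infty\eta(v)\,v^{2j-2}\,dv,\qquad j=1,\dots,N .
\]
\end{remark}

\subsection{Notes}

The phase $\operatorname{artanh}(s/v_0)$ in Step 5 is taken from the mKdV solutions on the background $v_0$ in \cite[Sec.4.3]{Zha}. Miura images of such solutions were studied in \cite{SYZ}. For rational solutions, Crabb and Akhmediev \cite{CA} give a nonsingularity inequality at order two and examples at orders three and four.

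Viewing a solution as a point of a Grassmannian is due to Sato and to Segal and Wilson \cite{SW}. Passing from $p$ to the nonnegative polynomial $p\bar p$ and then separating convex sets is a device familiar from moment problems and from the Kalman-Yakubovich-Popov lemma (cf.\ \cite{Ran}). The integral in Step 4 is the standard one for the matrix sign function \cite{Hig}. Here it removes the unknown polynomial $a$ from the criterion.

\section{The finite-gap case}\label{sec-4}

\subsection{Real curves and the real Abel map}

Let $X$ be a compact Riemann surface of genus $N\ge1$, not necessarily hyperelliptic. Let $\sigma$ be an antiholomorphic involution with nonempty fixed set $X_\R$. We orient each oval of $X_\R$ arbitrarily, so that real differentials have a sign along $X_\R$.

Let $\Omega$ be the space of real holomorphic differentials and $E=\Omega^*\cong\R^N$. Integration over a 1-chain $c$ defines $[c]\in E\oplus iE$, and $[\sigma c]=\overline{[c]}$. The cycles give the period lattice $\Lambda$. Since $2\re\Lambda\subset\Lambda$, the quotient $\mathbb T=E/\re\Lambda$ is a torus.

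Fix $P_0\in X_\R$. For a divisor $D=\sum n_jP_j$ put
\[
\ab(D)=\re\sum_j n_j\int_{P_0}^{P_j}\ \in\mathbb T .
\]
Since $\ab(\sigma P)=\ab(P)$, the value $\ab(D)$ is determined by $D+\sigma D$. On divisor classes of a fixed degree, the fibres of $\ab$ are the translates of the torus $iE/(\Lambda\cap iE)$. Let
\[
\Theta=\{\ab(D):D\ge0,\ \deg D=N-1\}.
\]
By Riemann's theorem, $\mathbb T\setminus\Theta$ parametrises the translates on which the theta function has no zero.

Below, subsets of $X_\R$ are taken up to finitely many points. A finite union of arcs and ovals is regarded as a positively oriented chain.

\begin{lemma}\label{lem-3}
There is a point $m\in\mathbb T$ with the following property. Let $\alpha\neq0$ be a real meromorphic function or differential. Let $\eta$ be an integer chain in $X_\R$ whose multiplicity is odd exactly where $\alpha<0$. Then $\dv\alpha-\partial\eta=D+\sigma D$ for some divisor $D$, and
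\[
\ab(D)+\tfrac12[\eta]=\begin{cases}0&\text{for a function},\\ m&\text{for a differential}.\end{cases}
\]
\end{lemma}

\begin{proof}
The divisor $\dv\alpha-\partial\eta$ is $\sigma$-invariant and has even multiplicity at real points, so $D$ exists. The left side of the formula is additive when the $\alpha$'s are multiplied and the $\eta$'s are added. A quotient of two differentials is a function, and a constant is a quotient of two nonconstant functions. So it suffices to treat a nonconstant function $\alpha$.

Let $\Gamma=\alpha^{-1}([-\infty,0])$, oriented from the poles to the zeros. Then $\partial\Gamma=\dv\alpha$. Also $[\Gamma]=0$, because the trace under $\alpha$ of a holomorphic differential is holomorphic on the sphere and so vanishes.

Cut $\Gamma$ into edges at the preimages of the critical values. The involution permutes these edges, preserves their orientation, and fixes only those in $X_\R$. The edges in $X_\R$ cover $\{\alpha<0\}$ once, so $\Gamma-\eta$ has even multiplicity along $X_\R$. Therefore $\Gamma-\eta=\Delta+\sigma\Delta$ for an integer chain $\Delta$. With $D=\partial\Delta$ we get $\ab(D)=\re[\Delta]=-\frac12[\eta]$.
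\end{proof}

\begin{lemma}\label{lem-4}
Let $\eta$ be a finite union of arcs and ovals. Then $m-\frac12[\eta]\in\Theta$ if and only if $\eta=\{\omega<0\}$ for some $\omega\in\Omega\setminus\{0\}$.
\end{lemma}

\begin{proof}
If $\eta=\{\omega<0\}$, then $\dv\omega-\partial\eta$ is effective, and Lemma \ref{lem-3} gives the claim.

Conversely, let $D\ge0$ have degree $N-1$ and $\ab(D)=m-\frac12[\eta]$. The Abel image of $D+\sigma D+\partial\eta$ is $2m$ modulo $\Lambda$. By Lemma \ref{lem-3}, this is also the image of a canonical divisor. By Abel's theorem there is a differential $\alpha$ with
\[
\dv\alpha=D+\sigma D+\partial\eta .
\]
We can take $\alpha$ real, since its divisor is $\sigma$-invariant. It changes sign exactly at the ends of $\eta$. So $\{\alpha<0\}$ equals $\eta$ on some ovals and the complement of $\eta$ on the others. Let $S$ be the union of the latter ovals.

Lemma \ref{lem-3} for the chain $\eta+S$ gives $\frac12[S]\in\re\Lambda$. Thus $S$ is homologous to $c+\sigma c$ for a cycle $c$. Suppose $S$ is neither empty nor all of $X_\R$. Take a path $\beta$ from $S$ to $X_\R\setminus S$ that is transversal to $X_\R$. The cycle $\delta=\beta-\sigma\beta$ crosses $S$ once at the starting point of $\beta$, and its other crossings come in pairs. So $S\cdot\delta$ is odd. On the other hand,
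\[
(c+\sigma c)\cdot\delta\equiv c\cdot(\delta+\sigma\delta)=0\pmod 2 ,
\]
which is a contradiction.

After replacing $\alpha$ by $-\alpha$ if necessary, we therefore have $\{\alpha<0\}=\eta$. Any pole of $\alpha$ is simple and lies at the initial point of an arc of $\eta$. There $\alpha$ passes from positive to negative, so the residue is negative. The residues sum to zero, and so $\alpha$ is holomorphic.
\end{proof}

\subsection{Nonsingular theta-function solutions}

\begin{theorem}\label{thm-3}
The map $z\mapsto m-\frac14[X_\R]+z$ is a bijection from the open convex set
\[
\mathcal B=\Bigl\{z\in E:\ |z(\omega)|<\frac14\int_{X_\R}|\omega|\ \text{ for all }\omega\in\Omega\setminus\{0\}\Bigr\}
\]
onto $\mathbb T\setminus\Theta$.
\end{theorem}

\begin{proof}
Let $Z\subset E$ be the compact convex set of functionals $\omega\mapsto-\frac12\int_{X_\R}\eta\,\omega$, where $\eta$ is measurable and $0\le\eta\le1$. For fixed $\omega\ne0$ the maximum over $\eta$ is $\frac14\int|\omega|-\frac14\int\omega$. It is attained only at the indicator of $\{\omega<0\}$. Hence
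\[
\operatorname{int}Z=-\tfrac14[X_\R]+\mathcal B,\qquad
\partial Z=\bigl\{-\tfrac12[\{\omega<0\}]:\omega\in\Omega\setminus\{0\}\bigr\}.
\]
By Lemma \ref{lem-4}, $m+\partial Z\subset\Theta$.

\medskip\noindent\emph{Interior points miss $\Theta$.} Let $z\in\operatorname{int}Z$. Take a real meromorphic differential $\psi$ that has poles, none of them on $X_\R$. Among the $\eta$ that represent $z$, choose by weak compactness one that minimises $\int\eta\psi$.

The minimum is a convex function of $z$, so it has a subgradient at an interior point. Thus, for some $\omega\in\Omega$, our $\eta$ minimises $\int\eta(\psi+\omega)$ among all $0\le\eta\le1$. It is therefore the indicator of $\{\psi+\omega<0\}$, a finite union of arcs and ovals. Since $z\notin\partial Z$, Lemma \ref{lem-4} gives $m+z\notin\Theta$.

\medskip\noindent\emph{Surjectivity.} By Jacobi inversion, a point of $\mathbb T\setminus\Theta$ is $\ab(D)$ for a divisor $D$ of degree $N-1$. We may choose $D$ with support off $X_\R$. Let $L$ be the space of real functions $\varphi$ with $\dv\varphi\ge-D-\sigma D$.

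No $\varphi\in L$ is positive on $X_\R$. Otherwise Lemma \ref{lem-3} would give $\dv\varphi+D+\sigma D=D'+\sigma D'$ with $D'\ge0$ and $\ab(D')=\ab(D)$. By separation, the origin of $L^*$ lies in the convex hull of the evaluations at points of $X_\R$. So there are distinct $p_1,\dots,p_n\in X_\R$, $n\ge1$, and numbers $c_j>0$ with
\[
\sum_jc_j\varphi(p_j)=0\qquad\text{for all }\varphi\in L .
\]

By Serre duality, this is the condition for a differential $\alpha$ to exist with $\dv\alpha\ge D+\sigma D-\sum p_j$ and residue $-c_j$ at $p_j$. Averaging with its conjugate makes $\alpha$ real. At every $p_j$ it passes from positive to negative. So $p_j$ is followed on its oval by a zero $r_j$ before the next pole is reached. These $n$ zeros are distinct, and counting degrees gives
\[
\dv\alpha=D+\sigma D+\sum_j(r_j-p_j).
\]
For $\eta=\{\alpha<0\}$ the last sum is $\partial\eta$. Lemma \ref{lem-3} yields $\ab(D)=m-\frac12[\eta]$. The point $-\frac12[\eta]$ lies in $Z$, and it is interior because $\ab(D)\notin\Theta$.

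\medskip\noindent\emph{Injectivity.} We have shown that $\operatorname{int}Z$ is a connected component of $\{z\in E:m+z\notin\Theta\}$. So is each of its translates by $\re\Lambda$. Two components that meet are equal, and a bounded set is not invariant under a nonzero translation. Hence the translates are disjoint.
\end{proof}

For the KdV equation, $X$ is the curve $y^2=Q(\lambda)$. We take $Q$ real, monic and of degree $2N+1$, with distinct zeros that need not be real. Let $\sigma(\lambda,y)=(\bar\lambda,\bar y)$ and $P_0=\infty$.

We use the Its-Matveev formula \cite{IM,Dub} in the following form. A nonspecial divisor $D=P_1+\dots+P_N$ defines a solution $u=2\partial_x^2\ln\theta+\text{const}$. The theta function vanishes at $\bt$ exactly when the class of $D-\infty$, translated by the functional $\omega\mapsto\pm i\operatorname{Res}_\infty\xi(\sqrt\lambda)\,\omega$, is effective. The sign is a matter of convention. For real $\bt$ these functionals fill $iE$, since the residue pairing of $\sqrt\lambda^{\,2j-1}$ with $\lambda^{N-l}d\lambda/y$, $1\le j,l\le N$, is real, triangular and invertible.

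\begin{corollary}\label{cor-1}
Let $\Sigma=\{\lambda\in\R:Q(\lambda)\ge0\}$. The complex finite-gap solution with divisor $D$ is nonsingular for all real $\bt$ if and only if, for some choice of the paths of integration,
\[
\Biggl|\,\re\sum_{j=1}^N\int_\infty^{P_j}\frac{p(\lambda)\,d\lambda}{y}+\frac12\int_\Sigma\frac{p(\lambda)\,d\lambda}{\sqrt{Q(\lambda)}}\Biggr|
<\frac12\int_\Sigma\frac{|p(\lambda)|\,d\lambda}{\sqrt{Q(\lambda)}}
\]
for every real polynomial $p\ne0$ of degree less than $N$. In that case it is bounded.
\end{corollary}

\begin{proof}
The differential $d\lambda/y$ has divisor $(2N-2)\infty$, so it has constant sign on each oval. Orient $X_\R$ so that it is nonnegative. Lemma \ref{lem-3} with $\eta=0$ gives $m=0$. The space $\Omega$ consists of the differentials $p\,d\lambda/y$, and $X_\R$ covers $\Sigma$ twice. Now apply Theorem \ref{thm-3} to $\ab(D-\infty)$. Boundedness follows from the compactness of the torus.
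\end{proof}

\begin{remark}\label{rem-3}
If the $x$-flow is dense in the torus, the inequality is necessary already for boundedness in $x$ at one time. Indeed, $\theta$ cannot vanish identically on an $x$-orbit, for it would then vanish on the whole torus and hence everywhere. If it has a zero on the torus, the last argument of Step 2 applies to a sequence of $x$-translates approaching that zero.
\end{remark}

\subsection{Notes}

The classical result concerns the finitely many tori on which $D+\sigma D$ is canonical. One of them misses the theta divisor if $X_\R$ separates $X$, and none does otherwise \cite{Fay,DN,Vin}. For a separating curve with the boundary orientation we have $[X_\R]=0$, and that torus is the centre $z=0$ of $\mathcal B$. Theorem \ref{thm-3} finds all other zero-free translates, and shows that they exist on nonseparating curves too.

Corollary \ref{cor-1} supplies bounded quasi-periodic complex potentials of the kind whose spectra are described in \cite{BG}. The set $Z$ is a zonoid, and it is the analogue of the moment set in Remark \ref{rem-2}. Zonoids in real Jacobians were used for a different purpose, the study of totally real divisors, in \cite{BKP}. The chain $\Gamma$ in Lemma \ref{lem-3} comes from the usual proof of Abel's theorem.

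\section{Conclusions}\label{sec-5}

We have added an exact regularity test to the classification of Wronskian solutions of the KdV equation. A reduced solution can be bounded only if $A$ has a real characteristic polynomial, and every such polynomial carries a nonempty open set of bounded solutions. Without negative eigenvalues the test consists of finitely many determinant inequalities. Each distinct negative eigenvalue adds one scalar unknown. On a smooth real curve with real points, the nonsingular solutions are parametrised, modulo the real flows, by one explicit convex set.

The conditions are necessary and sufficient for the hierarchy, and sufficient for the single equation \eqref{kdv}. For that equation alone we have proved necessity only in the cases of Remarks \ref{rem-1} and \ref{rem-3}. Smooth spectral curves that are not real have not been treated.

\end{document}
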